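\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\sD}{\mathsf D}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

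\begin{document}

\title{Interference and self-averaging in the kinetic limit\\ of a harmonic chain with a point thermostat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the kinetic limit of a harmonic chain with a weak conservative noise and a Langevin thermostat at one site. Komorowski and Olla derived a phonon Boltzmann equation with an interface for this model, assuming a unimodal dispersion relation and a pointwise decay bound on the initial Fourier--Wigner function. We treat every connected chain with exponentially decaying couplings, and all initial data of bounded macroscopic energy. In this generality their equation is false, because waves that reach the thermostat together can interfere. We show that the limit solves a multichannel version of the equation with one additional, explicit source on the interface. The only other correction is a non-negative measure whose mass is at most the energy that starts on the interface or at zero frequency. When there is no such energy, we obtain a necessary and sufficient condition for the usual equation. Convergence holds at fixed times, and we prove a law of large numbers with no moment assumption beyond the energy bound.
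\end{abstract}

\section{Introduction}

A harmonic chain whose particles exchange momenta at a small random rate is one of the few lattice systems for which a phonon Boltzmann equation can be derived. Let $\eps$ be the ratio of the microscopic and macroscopic units, and let the exchange have intensity $\eps\ga_0$. Basile, Olla and Spohn \cite{BOS} showed that the averaged Wigner distribution $W_\eps(t)$, which resolves the energy in position $y$ and wave number $k$, converges to the solution of
\begin{equation}\label{boltz}
\partial_tW+v(k)\partial_yW=2\ga_0\int_\T R(k,k')\,[W(t,y,k')-W(t,y,k)]\,dk'.
\end{equation}
Here $v=\om'/(2\pi)$ is the group velocity of the dispersion relation $\om$.

A Langevin thermostat of strength $\ga_1$ and temperature $T$, acting at the origin, turns $y=0$ into an interface. Phonons are transmitted, reflected and absorbed there with probabilities $p_+,p_-,\fg$, and
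\begin{equation}\label{bc}
W(t,0^\pm,k)=p_+(k)W(t,0^\mp,k)+p_-(k)W(t,0^\pm,-k)+\fg(k)T,\qquad \pm v(k)>0.
\end{equation}
This was proved by Komorowski, Olla, Ryzhik and Spohn \cite{KORS} for $\ga_0=0$, and by Komorowski and Olla \cite{KO} for $\ga_0>0$. To our knowledge the theorem of \cite{KO} is still the strongest one for this model; see the survey \cite{KOrev}, and \cite{KOP} for Poisson thermostats. It gives convergence of the mean, weakly in time. It assumes that $\om$ is unimodal, and that the initial Fourier--Wigner function and its anomalous counterpart satisfy
\begin{equation}\label{old}
|\widehat W_\eps(0,\eta,k)|+|\widehat Y_\eps(0,\eta,k)|\le C(1+\eta^2)^{-3/2-\kappa_0},\qquad\kappa_0>0.
\end{equation}
This bound excludes wave packets, monochromatic waves, and in fact all deterministic data of positive macroscopic energy.

We ask what happens when only the energy is bounded. Our results are the following.

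\begin{itemize}
\item We find the limit without \eqref{old} and without unimodality, at every time outside an explicit countable set (Theorem \ref{main}). The thermostat mixes all wave numbers of a given frequency, and the interface condition acquires an interference source $\cI$. Energy that starts on the interface, or at the point $\om=0$ of an acoustic chain, contributes a non-negative term whose mass we bound.
\item When there is no such energy, the usual kinetic equation holds if and only if $\cI=0$. We also characterize the initial Wigner measures for which it holds automatically (Theorem \ref{sharp}). In particular, the exponent in \eqref{old} can be replaced by any decay at all, and $\widehat Y_\eps$ needs no hypothesis.
\item Every bounded quadratic observable concentrates around its conditional mean given the initial state, at a polynomial rate. This yields a law of large numbers (Theorem \ref{lln}), which was anticipated in \cite{KORS}.
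\end{itemize}

As in \cite{KO}, we expand around the deterministic damped dynamics by the Duhamel formula, and as in \cite{KORS} we use a Volterra equation for the momentum of the thermostatted particle. We do not, however, compute Laplace transforms of Wigner functions. We describe a wave by the signals it would produce at the origin, in the spirit of the translation representation of Lax and Phillips \cite{LP}. On these signals the thermostat acts as a matrix of semiclassical operators, with errors that are small in operator norm. The noise then re-emits the energy from point sources, and a point source produces no interference when the chain is connected.

That waves meeting at an interface can interfere is known from Miller's work on refraction \cite{Miller}, and we take from there the idea of excluding this by mutual singularity of the incoming measures. Scattering for multimodal dispersion relations is described qualitatively, without proof, in \cite{KORS}. Self-averaging of Wigner transforms in random media is studied in \cite{BKR}. A law of large numbers for a chain with velocity flips, in the diffusive scale and under a fourth moment bound, was recently obtained in \cite{KOS}.

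Section \ref{s2} contains the definitions and the statements. Section \ref{s3} treats the deterministic dynamics. The three theorems are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. The interface coefficients are studied in the Appendix.

\section{Preliminaries and the main results}\label{s2}

\subsection{Notation}

Let $\T=\R/\Z$ and $\fs(k)=\sin\pi k$. On the complex space $\ell_2=\ell_2(\Z)$, with basis $(e_x)$, we use
\[
\langle f,g\rangle=\sum_xf_x\bar g_x,\qquad (f,g)=\re\langle f,g\rangle,\qquad \hat f(k)=\sum_xf_xe^{-2\pi ikx}.
\]
A function of $k$ is identified with the corresponding Fourier multiplier. We put $Q_B(f)=(Bf,f)$, and $W[G]=\int G\,dW$ for a measure $W$. For random $f$ let $\tn f=(\E\|f\|^2)^{1/2}$. A family is \emph{bounded} if this norm is bounded in $\eps$. The symbols $o(1)$ and $O(\eps)$ refer to this norm for vectors, and to the operator norm for operators. Limits are taken along a sequence $\eps\to0$, and the index $\eps$ is often omitted.

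\subsection{The chain}

The couplings $(\alpha_x)_{x\in\Z}$ satisfy:
\begin{itemize}
\item[a1)] they are real, even and exponentially decaying;
\item[a2)] $\hat\alpha(k)>0$ for $k\ne0$, and $\hat\alpha''(0)>0$ in the acoustic case $\hat\alpha(0)=0$;
\item[a3)] the set $\{x:\alpha_x\neq0\}$ generates the group $\Z$.
\end{itemize}
The first two conditions are those of \cite{KO}. The third says that the chain is connected. It follows from unimodality, since $\hat\alpha$ has a period $1/d$, $d\ge2$, when it fails. The function $\om=\sqrt{\hat\alpha}$ is analytic on $[0,1]$ up to the endpoints and is not affine. Hence $\om$ is Lipschitz on $\T$, and the level sets of $\om$ and $v$ are finite. In the acoustic case we set $v(0)=0$.

Let $M_xp=(p_x-p_{x+1})e_{x-1}+(p_{x+1}-p_{x-1})e_x+(p_{x-1}-p_x)e_{x+1}$. These matrices are antisymmetric, and $\sum_xM_x^2=-4R$, where $R(k)=2\fs^2(k)+\fs^2(2k)$. For $\ga_0\ge0$, $\ga_1>0$ and $T\geq0$, the dynamics of \cite{KO} is $dq=p\,dt$,
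\[
dp=-(\om^2q+2\eps\ga_0Rp+\ga_1p_0e_0)\,dt+\sqrt{\eps\ga_0}\sum_xM_xp\,dw_x+\sqrt{2\ga_1T}\,e_0\,dw.
\]
The Brownian motions $w_x,w$ and the initial state are independent. We work with the normalized wave function $\psi(t)=\sqrt{\eps/2}\,(\om q+ip)(t/\eps)$, and from now on $p$ denotes $\im\psi$. After a rescaling of the Brownian motions,
\begin{equation}\label{sde}
d\psi=A\psi\,dt+i\sqrt{\ga_0}\sum_xM_xp\,dw_x+i\sqrt{\ga_1T}\,e_0\,dw,
\end{equation}
where
\[
Af=-zf+\ga_0R\bar f-\frac{\ga_1}{\eps}Nf,\qquad z=\frac{i\om}\eps+\ga_0R,\qquad Nf=i(\im f_0)e_0.
\]
Our standing assumption on the data is
\begin{equation}\label{en0}
\sup_\eps\E\|\psi(0)\|^2<\infty.
\end{equation}
It\^o's formula gives $d\|\psi\|^2=\ga_1(T-2p_0^2/\eps)\,dt+2\sqrt{\ga_1T}\,p_0\,dw$. Therefore, for each $\tau>0$,
\begin{equation}\label{en}
\E\sup_{t\le\tau}\|\psi(t)\|^2+\frac1\eps\,\E\int_0^\tau p_0^2\,dt\le C.
\end{equation}

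\subsection{Wigner measures and channels}

Let $\widehat G(\eta,k)=\int e^{-2\pi i\eta y}G(y,k)\,dy$, and let $\mathcal A$ be the completion of $C_c^\infty(\R\times\T)$ in the norm $\|G\|_{\mathcal A}=\int\sup_k|\widehat G(\eta,k)|\,d\eta$. Define
\[
\widehat{\Op(G)f}(k)=\int_\R\widehat G(\eta,k-\eps\eta/2)\hat f(k-\eps\eta)\,d\eta,
\]
so that $\|\Op(G)\|\le\|G\|_{\mathcal A}$. The Wigner distribution and the Fourier--Wigner function are
\[
W_\eps(t)[G]=\E\langle\Op(G)\psi(t),\psi(t)\rangle,\qquad
\widehat W_\eps(t,\eta,k)=\E\Big[\hat\psi\big(t,k+\tfrac{\eps\eta}2\big)\overline{\hat\psi\big(t,k-\tfrac{\eps\eta}2\big)}\Big].
\]
Convergence of Wigner distributions means $\star$-weak convergence in $\mathcal A'$. It suffices to test it on real $G\in C_c^\infty$.

The elements of the finite set $\cC=\{\om(k):\hat\alpha'(k)=0\}$ are called \emph{thresholds}. The components $\Lambda_j$ of $\T\setminus\om^{-1}(\cC)$ are called \emph{channels}. The function $\om$ maps $\Lambda_j$ diffeomorphically onto an interval $I_j$ between consecutive thresholds, with inverse $k_j(u)$. We write $v_j=v\circ k_j$, $R_j=R\circ k_j$, and $j\sim l$ if $I_j=I_l$. The signal of $f$ in channel $j$ is
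\[
S_jf(s)=\eps^{-1/2}\int_{\Lambda_j}e^{-i\om(k)s/\eps}|v(k)|^{1/2}\hat f(k)\,dk,\qquad s\in\R.
\]
Up to the weight $|v|^{1/2}$, this is what the free wave in that channel would produce at the origin at time $s$. On $L^2(\R)$ we use the unitary transform $\cF$ and the operators $\op(b)$ given by
\[
\cF h(u)=\frac1{\sqrt{2\pi\eps}}\int e^{ius/\eps}h(s)\,ds,\qquad \op(b)h(s)=\frac1{\sqrt{2\pi\eps}}\int e^{-ius/\eps}b(s,u)\cF h(u)\,du.
\]
We write $b(\sD)$ when $b$ depends only on $u$. Note that $\cF S_jf=1_{I_j}|k_j'|^{1/2}\hat f\circ k_j$, so $\sum_j\|S_jf\|^2=\|f\|^2$.

A bounded family $f_\eps$ \emph{converges to $(W_0,\mu)$} if
\begin{equation}\label{conv}
\E\langle\Op(G)f_\eps,f_\eps\rangle\to W_0[G],\qquad \E\langle\op(b)S_lf_\eps,S_{l'}f_\eps\rangle\to\mu_{ll'}[b]
\end{equation}
for all $G\in C_c^\infty(\R\times\T)$, $l\sim l'$ and $b\in C_c^\infty(\R\times I_l)$. Every bounded family converges along a subsequence. The \emph{Wigner measure} $W_0$ is finite and non-negative, and $\mu$ is a non-negative Hermitian matrix of finite measures. Its diagonal is determined by $W_0$ (see Section \ref{s31}):
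\begin{equation}\label{diag}
\mu_{ll}\ \text{ is the image of }\ W_0|_{\R\times\Lambda_l}\ \text{ under }\ (y,k)\mapsto(-y/v(k),\om(k)).
\end{equation}
The other entries record the coherence of waves with the same frequency and the same arrival time.

\subsection{The kinetic equation}

For a smooth, even, strictly positive function $c$ on $\T$, put
\begin{equation}\label{mg}
m_\eps(u)=\frac12\sum_\pm\int_\T\frac{dk}{\eps c(k)+i(\pm\om(k)-u)},\qquad g_\eps=\frac1{1+\ga_1m_\eps}.
\end{equation}

\begin{lemma}\label{nu}
We have $|g_\eps|\le1$ and $|1-g_\eps(u)|\le C/(1+|u|)$. The functions $g_\eps$ converge uniformly on $\R$ to a continuous function $\nu$, which does not depend on $c$ and vanishes at the positive thresholds. On $I_j$ the function $\nu$ is smooth, has no zeros, and satisfies $\re\nu=|\nu|^2\big(1+\frac{\ga_1}4\sum_{l\sim j}|v_l|^{-1}\big)$.
\end{lemma}

The proof is in the Appendix. The choice $c=1$ shows that $\nu(\om(k))$ is the coefficient $\nu(k)$ of \cite{KORS,KO}. Define the scattering matrix
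\[
\sigma_{jl}(u)=\delta_{jl}-\frac{\ga_1\nu(u)}{2|v_j(u)v_l(u)|^{1/2}},\qquad j\sim l,\quad u\in I_j.
\]
By the lemma,
\begin{equation}\label{unit}
\sum_{j\sim l}\sigma_{jl}\bar\sigma_{jl'}=\delta_{ll'}-\frac{\ga_1|\nu|^2}{|v_lv_{l'}|^{1/2}}.
\end{equation}
Thus the probabilities $|\sigma_{jl}|^2$, $j\sim l$, and the absorption probability $\fg_l=\ga_1|\nu|^2/|v_l|$ add up to one.

Let $G$ be bounded and Borel. If $k=k_l(u)$ and $s=-y/v(k)\in(0,t]$, set
\[
\cT_tG(y,k)=\sum_{j\sim l}|\sigma_{jl}|^2e^{-2\ga_0[R_ls+R_j(t-s)]}\,G\big(v_j(t-s),k_j\big),
\]
with all functions evaluated at $u$. In all other cases set $\cT_tG(y,k)=e^{-2\ga_0R(k)t}G(y+v(k)t,k)$. Then $\|\cT_tG\|_\infty\le\|G\|_\infty$. Let also
\[
\cR G(y,k)=\int_\T R(k,k')G(y,k')\,dk',\qquad R(k,k')=8\fs^2(k)\fs^2(k')\big[\fs^2(k+k')+\fs^2(k-k')\big].
\]
Given a finite measure $W_0$ and a locally finite signed measure $F(ds,dk)$, consider the equation
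\begin{equation}\label{kin}
W(t)[G]=W_0[\cT_tG]+\int_{(0,t]\times\T}\cT_{t-s}G(0,k)\,F(ds,dk)+2\ga_0\int_0^tW(s)[\cR\cT_{t-s}G]\,ds.
\end{equation}
By iteration and Gronwall's inequality, it has a unique solution $\mathfrak W(W_0,F)$ among weakly measurable families of signed measures with locally bounded total variation. A family that satisfies \eqref{kin} for a.e.\ $t$ agrees a.e.\ with this solution.

The thermal source is $F_T=\ga_1T|\nu(\om(k))|^2\,ds\,dk$, and we put $W^{\rm kin}=\mathfrak W(W_0,F_T)$. For densities, $W^{\rm kin}$ is the mild solution of \eqref{boltz} in $y\ne0$, with outgoing and incoming traces related by
\[
W^{\rm out}(t,k_j)=\sum_{l\sim j}|\sigma_{jl}|^2\,W^{\rm in}(t,k_l)+\fg_jT.
\]

\begin{remark}\label{same}
For unimodal $\om$ this is \eqref{bc}, with $p_+=|1-\wp|^2$, $p_-=|\wp|^2$ and $\wp=\ga_1\nu/(2|v|)$. If $W_0\in L^1\cap L^2$, then $W^{\rm kin}$ is the $L^2$ solution of \cite{KO}. Indeed, for $T=0$, \eqref{kin} is the dual form of the Duhamel equation used there, and the iteration converges in both spaces. For $T>0$, their solution is the sum of $T\chi(y)$, where $\chi$ is a cut-off equal to $1$ near $0$, and of a solution at zero temperature with bulk source $-Tv\chi'$. Since $T\chi$ solves \eqref{boltz}--\eqref{bc} with bulk source $Tv\chi'$, the sum satisfies \eqref{kin}.
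\end{remark}

The \emph{interference source} is the finite signed measure $\cI$ on $(0,\infty)\times\T$ defined by
\begin{equation}\label{I}
\cI[H]=\sum_j\ \sum_{\substack{l,l'\sim j\\ l\ne l'}}\ \int_{(0,\infty)\times I_j}H(s,k_j(u))\,\sigma_{jl}\bar\sigma_{jl'}\,e^{-\ga_0(R_l+R_{l'})s}\,\mu_{ll'}(ds,du).
\end{equation}

\subsection{Statement of the results}

Let
\[
Z=\{(y,k):y=0\text{ or }\om(k)=0\},\qquad \cN=\big\{t\geq 0:W_0\big(\{y+v(k)t=0\}\setminus Z\big)>0\big\}.
\]
On $Z$ the motion of a phonon is ambiguous: either it lies on the interface, or its velocity is undefined. The set $\cN$ consists of the times at which a positive amount of energy reaches the interface at once. It is at most countable, because the sets in its definition are disjoint.

\begin{thm}\label{main}
Assume a1)--a3) and \eqref{en0}, and pass to a sequence along which $\psi(0)$ converges to $(W_0,\mu)$. Let
\[
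W=\mathfrak W(1_{Z^c}W_0,\;F_T+\cI),
\]
and let $t_\eps\to t\in[0,\infty)\setminus\cN$. Then every limit point of $W_\eps(t_\eps)$ has the form $W(t)+D$, where $D$ is a non-negative measure of total mass at most $W_0(Z)$.

In particular, if $W_0(Z)=0$, then $W_\eps(t_\eps)\to W(t)$. If also $\cN=\emptyset$, then $W_\eps(t)[G]\to W(t)[G]$ locally uniformly in $t\ge0$, for each $G\in\mathcal A$.
\end{thm}

\begin{thm}\label{sharp}
Assume a1)--a3) and \eqref{en0}, and let $W_\eps(0)\to W_0$.
\begin{itemize}
\item[(i)] If $W_0(Z)=0$, the following are equivalent:
\begin{itemize}
\item[(a)] $W_\eps(t)\to W^{\rm kin}(t)$ for every $t\notin\cN$;
\item[(b)] $\int_0^\tau W_\eps(t)[G(t)]\,dt\to\int_0^\tau W^{\rm kin}(t)[G(t)]\,dt$ for all $\tau>0$ and $G\in L^1([0,\tau];\mathcal A)$;
\item[(c)] $\cI=0$ for every subsequential limit $\mu$.
\end{itemize}
\item[(ii)] Suppose that $W_0(Z)=0$. These properties hold for all initial data with Wigner measure $W_0$ if and only if the measures \eqref{diag}, restricted to $s>0$, are pairwise mutually singular.
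\item[(iii)] Suppose that $|\widehat W_\eps(0,\eta,k)|\le\varphi(|\eta|)$ for $|\eta|\le1/(2\eps)$ and $k\in\T$, where $\varphi$ is bounded and decreases to $0$. Then $W_0(Z)=0$, $\cN=\emptyset$ and $\cI=0$. Hence $W_\eps(t)\to W^{\rm kin}(t)$ locally uniformly in $t$.
\end{itemize}
\end{thm}

By Remark \ref{same}, part (iii) contains the main theorem of \cite{KO}. For unimodal $\om$, the condition in (ii) says that $1_{\{yv(k)<0\}}W_0$ is singular with respect to its image under $(y,k)\mapsto(-y,-k)$. It holds for data located on one side of the thermostat. It fails whenever $W_0$ has a strictly positive density, however smooth.

\begin{thm}\label{lln}
Assume a1)--a3) and \eqref{en0}. There is $\kappa>0$, depending only on $\om$, such that for each $\tau>0$ and all bounded operators $B$ on $\ell_2$,
\begin{equation}\label{conc}
\sup_{t\le\tau}\E\Big|Q_B(\psi(t))-\E\big[Q_B(\psi(t))\,\big|\,\psi(0)\big]\Big|\le C_\tau\|B\|\,\eps^\kappa.
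\end{equation}
Suppose moreover that \eqref{conv} holds for $\psi(0)$ in probability, with the expectations removed, for a non-random pair $(W_0,\mu)$ with $W_0(Z)=0$. Then $Q_{\Op(G)}(\psi(t))\to W(t)[G]$ in probability, for all $t\notin\cN$ and real $G\in\mathcal A$.
\end{thm}

The last hypothesis covers deterministic data. It also covers centered Gaussian data as in Theorem \ref{sharp}(iii). For them the covariance operator $\Gamma$ has norm at most $\int_\T\varphi(|k|/\eps)\,dk\to0$, by Schur's test, and ${\rm Var}\,Q_B(\psi(0))\le2\|B\|^2\|\Gamma\|\,{\rm tr}\,\Gamma$.

\begin{remark}
Let $\om$ be unimodal, with channels labelled $\pm$ by the sign of $k$. Since $(1-\wp)\bar\wp=\fg/2-i\,\im\wp$, the source in the channel $\pm$ equals
\[
-e^{-2\ga_0Rs}\big(\fg\,\re\mu_{+-}\pm2\,\im\wp\ \im\mu_{+-}\big).
\]
For instance, let $a\in C_c^\infty(-\infty,0)$, $v(k_0)>0$, $\iota=\pm1$ and
\[
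\psi_x(0)=\sqrt\eps\,\big[a(\eps x)e^{2\pi ik_0x}+\iota\,a(-\eps x)e^{-2\pi ik_0x}\big].
\]
Both signs give the same $W_0$, but $\mu_{+-}=\iota\mu_{++}$. The fraction of the unscattered wave that is absorbed is $2\fg(k_0)$ for $\iota=1$ and $0$ for $\iota=-1$, whereas \eqref{bc} predicts $\fg(k_0)$.
\end{remark}

\begin{remark}
We do not identify $D$, and it is not a function of $(W_0,\mu)$. Take a packet of unit energy concentrating at $(\pm\delta,k_0)$, where $k_0\in\Lambda_j$ and $v(k_0)>0$. By Theorem \ref{main}, the energy that continues with wave number $k_0$ at a time $t>\delta/v(k_0)$ is $1+O(t)$ for the sign $+$, and $|\sigma_{jj}|^2+O(t)$ for the sign $-$. Letting $\delta=\delta(\eps)\to0$ slowly gives two families with the same $(W_0,\mu)$ and different limits for small $t$.
\end{remark}

\section{The deterministic wave equation}\label{s3}

\subsection{Wigner calculus}\label{s31}

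We use the following standard facts; see \cite{GMMP,LiP,Zw}, and \cite{Mielke} for lattices.

(W1) For $a,b\in C_c^\infty$ we have $\Op(a)\Op(b)=\Op(ab)+O(\eps)$ and $\Op(a)^*=\Op(\bar a)$. In the product, one factor may be a smooth function of $k$ alone. The same rules hold for $\op$, up to $O(\eps)$.

(W2) A bounded family, possibly vector valued, has along a subsequence a non-negative (matrix) Wigner measure, with total mass at most $\limsup\tn{f_\eps}^2$. If $f_\eps$ has Wigner measure $W$, then $\Op(a)f_\eps$ has Wigner measure $|a|^2W$, and $\tn{\Op(a)f_\eps}^2\to W[|a|^2]$. Non-negativity gives $|\mu_{ll'}|(E)^2\le\mu_{ll}(E)\mu_{l'l'}(E)$. In particular, cross terms between families with mutually singular measures vanish in the limit.

(W3) If $a\in C_c^\infty$ is supported in $\{\om>0\}$ and $t_\eps\to t$, then
\[
e^{i\om t_\eps/\eps}\Op(a)e^{-i\om t_\eps/\eps}=\Op\big(a(y+vt,k)\big)+o(1),\qquad \tfrac i\eps[\om,\Op(a)]=\Op(v\partial_ya)+o(1).
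\]
For a Lipschitz multiplier $b$ we have $\|[\theta(\eps x),b]\|\le\eps\,{\rm Lip}(b)\int|\eta\hat\theta(\eta)|\,d\eta$. All three statements follow directly from the definition of $\Op$.

(W4) Put $a^j(s,u)=a(-v_j(u)s,k_j(u))$. If $a\in C_c^\infty$ vanishes near $\R\times\om^{-1}(\cC)$, then
\[
S_j\Op(a)=\op(a^j)S_j+o(1).
\]
This is the change of variables $u=\om(k)$. Indeed, in Fourier variables the kernels of $\Op(a)$ and $\op(a^j)$ are
\[
\frac1\eps\,\hat a\Big(\frac{k-k'}\eps,\frac{k+k'}2\Big)\qquad\text{and}\qquad\frac{|k_j'(u')|}\eps\,\hat a\Big(\frac{k_j'(u')(u-u')}\eps,k_j(u')\Big),
\]
and one compares them by Taylor's formula and Schur's test. Property \eqref{diag} follows.

\subsection{Basic estimates}

Let $U(t)=e^{tA}$ and $V(t)=e^{tA'}$, where $A'=-z-\ga_1N/\eps$. These operators are real-linear, and their adjoints are taken with respect to $(\cdot,\cdot)$. Both $(Af,f)$ and $(A'f,f)$ are at most $-\ga_1\eps^{-1}(\im f_0)^2$. So $U(t)$ and $V(t)$ are contractions, and
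\begin{equation}\label{diss}
2\ga_1\int_0^\infty P^2\,dt\le\|f\|^2,\qquad\text{where }P(t)=\eps^{-1/2}\,\im(V(t)f)_0.
\end{equation}
A comparison of generators gives the time reversal identity
\begin{equation}\label{rev}
V(t)^*f=\overline{V(t)\bar f}.
\end{equation}

\begin{lemma}\label{rw}
For each $\tau$ we have $\sup_{t\le\tau}\|U(t)-V(t)\|\le C\sqrt\eps$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$ and $\phi=V(t)f$. The multiplier $\beta=\ga_0R/(2i\om)$ is bounded. Put $d=\phi+\eps\beta\bar\phi-U(t)f$. In $\dot d-Ad$ the terms of order one containing $\bar\phi$ add up to $(2i\om\beta-\ga_0R)\bar\phi=0$, apart from the contribution of $N$. What remains is
\[
\dot d-Ad=r+i\rho e_0,\qquad \|r\|\le C(\eps+\sqrt\eps|P|),\qquad\rho=\ga_1\im(\beta\bar\phi)_0 .
\]
Since $\rho$ is real and bounded,
\[
\tfrac12\tfrac{d}{dt}\|d\|^2\le-\ga_1\eps^{-1}(\im d_0)^2+\rho\,\im d_0+\|r\|\|d\|\le C\eps+\|r\|^2+\|d\|^2 .
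\]
Now use $\|d(0)\|\le C\eps$, \eqref{diss} and Gronwall's inequality.
\end{proof}

Let $\Pi_\delta$ be the multiplier $1_{\{{\rm dist}(\om,\cC)<\delta\}}$. The next lemma says that energy neither enters nor leaves the thresholds.

\begin{lemma}\label{freq}
For each $\rho>0$,
\[
\lim_{\eps,\delta\to0}\ \sup_{t\ge0}\big(\|(1-\Pi_\rho)V(t)\Pi_\delta\|+\|\Pi_\delta V(t)(1-\Pi_\rho)\|\big)=0 .
\]
Consequently,
\begin{equation}\label{thr}
\lim_{\delta\to0}\limsup_{\eps\to0}\sup_{t\le\tau,\,x\in\Z}\|\Pi_\delta U(t)ie_x\|=0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{rev} it suffices to estimate the first norm, and we may treat one threshold $u$ at a time. The operator $L=\eps A'=-i\om-\ga_1N+O(\eps)$ is uniformly bounded, commutes with $V(t)$, and satisfies $(Lg,g)\le-\ga_1\|Ng\|^2$. Let $\|f\|=1$, with $\hat f$ supported in $\{|\om-u|<\delta\}$, and let $g=V(t)f$. The measure of this support tends to $0$, so $\|\hat f\|_{L^1}\to0$. Hence $Nf$ and $N(i\om f)$ are $o(1)$, uniformly in $f$.

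If $u>0$, it follows that $(L^2+u^2)f=o(1)$, and so $(L^2+u^2)g=o(1)$. Pairing with $Lg$ gives
\[
\ga_1\|NLg\|^2+\ga_1u^2\|Ng\|^2\le-\big((L^2+u^2)g,Lg\big)=o(1).
\]
Thus $L^2g=-\om^2g+o(1)$, and $(\om^2-u^2)g=o(1)$.

If $u=0$, then $Lf=o(1)$, so $Lg=o(1)$. Then $Ng=o(1)$, and $\om g=o(1)$. In both cases $(1-\Pi_\rho)g=o(1)$.

Finally, $\|\Pi_\delta V(t)ie_x\|\le\|\Pi_\delta V(t)(1-\Pi_\rho)\|+\|\Pi_\rho e_0\|$. Together with Lemma \ref{rw}, this gives \eqref{thr}.
\end{proof}

\subsection{The scattered wave}

For $f\in\ell_2$, let $P$ be as in \eqref{diss}, and put
\[
\zeta(t)=V(t)f-e^{-zt}f,\qquad h(s)=\eps^{-1/2}(e^{-zs}f)_0 .
\]
By the Duhamel formula,
\begin{equation}\label{zeta}
\hat\zeta(t,k)=-i\ga_1\eps^{-1/2}\int_0^te^{-z(k)(t-s)}P(s)\,ds.
\end{equation}
Integrating in $k$ and taking imaginary parts, we obtain the Volterra equation $P+\ga_1K*P=\im h$, with $K(t)=\eps^{-1}\int_\T\re e^{-zt}\,dk$. The Laplace transform of $K$ has positive real part in the right half-plane. At the point $1-iu/\eps$ it equals $m_\eps(u)$, defined by \eqref{mg} with $c=1+\ga_0R$. We keep this choice of $c$ from now on. Therefore
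\begin{equation}\label{volt}
1_{\R_+}e^{-s}P=\im\big\{g_\eps(\sD)[1_{\R_+}e^{-s}h]\big\}.
\end{equation}
The operator $g_\eps(\sD)$ is causal, by the Paley--Wiener theorem. So, to compute $P$ on $[0,t]$, we may replace $1_{\R_+}$ by $1_{[0,t]}$ on the right.

Since $\eps^{-1/2}\im\zeta_0=P-\im h$, we also have $\frac12\frac d{dt}\|\zeta\|^2\le-\ga_1P(P-\im h)$. Hence
\begin{equation}\label{zb}
\|\zeta(t)\|^2\le2\ga_1\|P\|_{L^2(0,t)}\|h\|_{L^2(0,t)}.
\end{equation}

\begin{prop}\label{det}
Let a bounded family $f=f_\eps$ converge to $(W_0,\mu)$, with $W_0(Z)=0$, and let $t_\eps\to t\notin\cN$. Then $V(t_\eps)f$ and $U(t_\eps)f$ have the Wigner measure $W^{\rm un}(t)$ given by
\begin{equation}\label{un}
W^{\rm un}(t)[G]=W_0[\cT_tG]+\int_{(0,t]\times\T}\cT_{t-s}G(0,k)\,\cI(ds,dk).
\end{equation}
This measure does not charge $Z\cup\{y=v(k)t\}$.
\end{prop}

\begin{proof}
The last assertion is read off \eqref{un}, because $W_0$ does not charge $Z\cup\{y+v(k)t=0\}$, and so $\mu$ does not charge $\{s=0\}\cup\{s=t\}$. By Lemma \ref{rw} it is enough to consider $V$.

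\emph{Step 1: localization.} The open set $\mathcal O=\{\om>0,\ y\ne0,\ y+v(k)t\ne0\}$ has full $W_0$-measure. Let $a\in C_c^\infty(\mathcal O)$, with $0\le a\le1$. Take $\theta\in C_c^\infty(\R;[0,1])$ equal to $1$ near $0$, and put $\theta_L=\theta(\eps x/L)$. This operator commutes with $N$, so (W3) gives $\|[\theta_L,A']\|\le C/L$, and hence $\|[\theta_L,V(t)]\|\le Ct/L$. For $G\in C_c^\infty$ and large $L$ we have $\Op(G)=\Op(G)\theta_L+o(1)$. Letting $\eps\to0$ and then $L\to\infty$, we get
\[
\limsup_{\eps\to0}\tn{\Op(G)V(t_\eps)(f-\Op(a)f)}\le C\,W_0[(1-a)^2]^{1/2}.
\]
The family $\Op(a)f$ converges to $(a^2W_0,\,a^la^{l'}\mu_{ll'})$. The right side of \eqref{un} for this pair tends to the one for $(W_0,\mu)$ as $a\uparrow1_{\mathcal O}$. So it suffices to prove the proposition for $\Op(a)f$.

Choose smooth functions $\chi_{\rm c},\chi_{\rm r}$ of $u$ with values in $[0,1]$. The first equals $1$ near $\cC$, and vanishes at distance $\geq\delta$ from $\cC$. The second vanishes at distance $\le2\delta$ from $\cC$, and equals $1$ at distance $\ge3\delta$. Put
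\[
f^{\rm c}=\chi_{\rm c}(\om)\Op(a)f,\qquad f^{\rm r}=\chi_{\rm r}(\om)\Op(a)f.
\]
By (W2), $\limsup_\eps\tn{\Op(a)f-f^{\rm c}-f^{\rm r}}\to0$ as $\delta\to0$.

\emph{Step 2: threshold frequencies are not scattered.} We claim that
\begin{equation}\label{free}
\lim_{\delta\to0}\limsup_{\eps\to0}\tn{V(t_\eps)f^{\rm c}-e^{-zt_\eps}f^{\rm c}}=0.
\end{equation}
Write $f^{\rm c}$ as a finite sum of pieces $g=\chi(k)\Op(a)f$. Here $\chi$ is smooth and supported in an arc $J$, which shrinks to a point $k_*\in\om^{-1}(\cC)$ as $\delta\to0$. We apply \eqref{zb} to each piece. If $\om(k_*)=0$, then $g=o(1)$ for small $\delta$.

Suppose that $\om(k_*)>0$ and $v(k_*)=0$. Choose $\rho>0$ such that $|y|\ge2\rho$ on the support of $a$. Up to $o(1)$, we may replace $\Op(a)f$ by its restriction to $|\eps x|\ge\rho$. For small $\delta$ we have $(t+1)|v|\le\rho/2$ on $J$. Two integrations by parts then give
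\[
\Big|\int\chi(k)e^{-z(k)s-2\pi ikx}\,dk\Big|\le C_\delta|x|^{-2},\qquad|\eps x|\ge\rho,\quad0\le s\le t+1.
\]
Thus $|h|\le C_\delta\,\eps\|f\|$ on $[0,t+1]$, and $\zeta(t_\eps)=o(1)$ by \eqref{diss} and \eqref{zb}.

Suppose finally that $v(k_*)\ne0$, and let $u_*=\om(k_*)>0$. Expand $e^{-\ga_0Rs}$ in a power series, and apply Plancherel's theorem in the variable $u=\om(k)$. This gives $\|h\|_{L^2(0,1)}\le C\|g\|$, with $C$ independent of $\eps$ and $\delta$. The same bound for $e^{-zn}g$, $n\in\mathbb N$, yields $\|e^{-s}h\|_{L^2(\R_+)}\le C\|g\|$. Moreover,
\[
\cF[1_{\R_+}e^{-s}h](u)=\frac1{\sqrt{2\pi}}\int_J\frac{\hat g(k)\,dk}{\eps c(k)+i(\om(k)-u)},
\]
which is at most $C|J|^{1/2}\|g\|/|u-u_*|$ in modulus when $|u-u_*|\ge2\delta$. By \eqref{volt}, for $\rho\ge2\delta$,
\[
\|e^{-s}P\|_{L^2(\R_+)}\le C\|g\|\Big(\sup_{|u-u_*|\le\rho}|g_\eps(u)|+(|J|/\rho)^{1/2}\Big).
\]
Let $\eps$, $\delta$ and $\rho$ tend to $0$ in this order. Since $\nu(u_*)=0$, Lemma \ref{nu} and \eqref{zb} give \eqref{free}.

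\emph{Step 3: the other frequencies.} Let $h,P,\zeta$ now correspond to $f^{\rm r}$, and put $\tilde a=\chi_{\rm r}(\om)a$. By (W4), $S_lf^{\rm r}=\op(\tilde a^l)S_lf+o(1)$, and $\tilde a^l$ has compact support in $(\R\setminus\{0,t\})\times I_l$. The definition of $S_l$ gives
\[
h=\sum_l\op\big(|v_l|^{-1/2}e^{-\ga_0R_ls}\big)S_lf^{\rm r},
\]
where the symbols may be cut off to compact subsets of $I_l$. If $b$ vanishes near $s=0$ and $s=t$, then $1_{[0,t_\eps]}\op(b)=\op(1_{[0,t]}b)$ for small $\eps$. Hence (W1) yields
\[
1_{[0,t_\eps]}h=\sum_l\op(b_l)S_lf+o(1),\qquad b_l=1_{[0,t]}(s)\,|v_l|^{-1/2}e^{-\ga_0R_ls}\,\tilde a^l\in C_c^\infty .
\]
By \eqref{volt}, causality and Lemma \ref{nu},
\[
1_{[0,t_\eps]}P=\frac{X-\bar X}{2i}+o(1),\qquad X=\sum_l\op(\nu b_l)S_lf.
\]
Let $\chi\in C_c^\infty(I_j)$ be real. Formula \eqref{zeta} can be rewritten as
\[
\chi(\sD)S_j\big[e^{i\om t_\eps/\eps}\zeta(t_\eps)\big]=-i\ga_1\op(d)^*\big[1_{[0,t_\eps]}P\big],
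\]
where $d\in C_c^\infty$ equals $\chi|v_j|^{-1/2}e^{-\ga_0R_j(t_\eps-s)}$ for $0\le s\le t+1$. Up to $o(1)$, the function $\bar X$ has only negative frequencies, so it contributes $o(1)$. Adding the free wave, we obtain
\[
\chi(\sD)S_j\big[e^{i\om t_\eps/\eps}V(t_\eps)f^{\rm r}\big]=\sum_{l\sim j}\op(\chi\,\Sigma_{jl}\,\tilde a^l)S_lf+o(1),
\]
where
\[
\Sigma_{jl}(s,u)=\begin{cases}e^{-\ga_0R_j(t-s)}\,\sigma_{jl}\,e^{-\ga_0R_ls},&0\le s\le t,\\ \delta_{jl}\,e^{-\ga_0R_jt},&\text{otherwise}.\end{cases}
\]
By (W1), (W3) and (W4), for $G$ supported away from the thresholds,
\[
\E\, Q_{\Op(G)}(V(t_\eps)f^{\rm r})\to\sum_j\sum_{l,l'\sim j}\int G\big(v_j(t-s),k_j\big)\,\Sigma_{jl}\bar\Sigma_{jl'}\,\tilde a^l\tilde a^{l'}\,d\mu_{ll'}.
\]
By Lemma \ref{freq}, no limit measure of $V(t_\eps)f^{\rm r}$ charges the thresholds, so this holds for all $G\in C_c^\infty$. In view of \eqref{diag}, the terms with $l=l'$ add up to $(\tilde a^2W_0)[\cT_tG]$. The other terms give the integral in \eqref{un} for the matrix $\tilde a^l\tilde a^{l'}\mu_{ll'}$.

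\emph{Step 4: conclusion.} By (W3), the Wigner measure of $e^{-zt_\eps}f^{\rm c}$ is the damped free transport of $\chi_{\rm c}^2a^2W_0$. Its support is disjoint from that of the measure found in Step 3, so the two measures add. As $\delta\to0$, the first of them converges to $G\mapsto(1_{\{\om\in\cC\}}a^2W_0)[\cT_tG]$, since $\cT_t$ is the damped free transport at the thresholds. Together with \eqref{free}, this proves \eqref{un} for $\Op(a)f$.
\end{proof}

\subsection{Point sources}

\begin{prop}\label{point}
Let $G\in C_c^\infty$ be real.
\begin{itemize}
\item[(i)] Let $\delta,\tau>0$. Uniformly in $t\le\tau$, $|\eps x|\ge\delta$, and unit vectors $\xi$ supported in $\{x-1,x,x+1\}$,
\[
Q_{\Op(G)}(U(t)\xi)-\int_\T|\hat\xi(k)|^2\,\cT_tG(\eps x,k)\,dk\to0.
\]
\item[(ii)] For each $t>0$ we have $Q_{\Op(G)}(U(t)ie_0)\to\int_\T|\nu(\om(k))|^2\,\cT_tG(0,k)\,dk$.
\end{itemize}
\end{prop}

\begin{proof}
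(i) By compactness, it suffices to consider sequences with $t_\eps\to t$ and $\eps x_\eps\to y\in[-\infty,\infty]\setminus\{0\}$, where $\xi_\eps$ is the translate by $x_\eps$ of a fixed vector $\xi$. If $y$ is infinite, then $W_0=0$ and both terms tend to zero, by Proposition \ref{det}. Otherwise $W_0=\delta_y\otimes|\hat\xi|^2dk$. The level sets of $v$ are finite, so $W_0(Z)=0$ and $\cN=\emptyset$. For the same reason, dominated convergence shows that the integral in (i) is continuous in $(t,y)$ for $y\ne0$. By Proposition \ref{det}, it remains to prove that $\cI=0$.

The measure $\mu_{ll}$ is carried by the curve $s=-y/v_l(u)$, and its $u$-marginal has no atoms. Let $l\sim l'$, $l\ne l'$, and suppose that $v_l=v_{l'}$ on a set with an accumulation point in $I_l$. By analyticity, $k_l-k_{l'}$ is then a constant $k_*\ne0$ in $\T$, and $\hat\alpha(\cdot+k_*)=\hat\alpha$. So $xk_*\in\Z$ whenever $\alpha_x\ne0$, which contradicts a3). The two curves therefore meet in at most countably many points. Hence $\mu_{ll}\perp\mu_{l'l'}$, and $\mu_{ll'}=0$.

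(ii) For $f=ie_0$ we have $\im h=\sqrt\eps K$, and \eqref{volt} gives
\[
\ga_1\sqrt{2\pi}\,\cF[1_{\R_+}e^{-s}P]=\ga_1g_\eps m_\eps=1-g_\eps\to1-\nu\quad\text{in }L^2(\R).
\]
Thus the functions $r\mapsto\sqrt\eps\,e^{-\eps r}P(\eps r)$ converge in $L^2(\R_+)$. Consequently, $\|e^{-s}P\|_{L^2(\rho,\infty)}\to0$ for every $\rho>0$, and $\|se^{-s}P\|_{L^2(0,t)}\to0$. By \eqref{zeta},
\[
e^{zt}\hat\zeta(t,k)=-i\ga_1\sqrt{2\pi}\sum_{n\ge0}\frac{c(k)^n}{n!}\,\cF[1_{[0,t]}s^ne^{-s}P](\om(k)).
\]
In $L^2$ of a compact subset of a channel, the sum over $n\ge1$ tends to $0$, and the term $n=0$ tends to $-i(1-\nu(\om))$. With \eqref{thr} and Lemma \ref{rw}, we conclude that $U(t)ie_0=ie^{-zt}\nu(\om)e_0+o(1)$. A fixed vector $f$ has Wigner measure $\delta_0\otimes|\hat f|^2dk$, so (ii) follows from (W3).
\end{proof}

\section{Dynamics of the energy density. Proof of Theorem \ref{main}}\label{s4}

\subsection{Duhamel representation}

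The solution of \eqref{sde} satisfies
\begin{equation}\label{mild}
\psi(t)=U(t)\psi(0)+\sqrt{\ga_0}\sum_x\int_0^tU(t-s)iM_xp(s)\,dw_x(s)+\sqrt{\ga_1T}\int_0^tU(t-s)ie_0\,dw(s).
\end{equation}
Fix a real $G\in C_c^\infty$ and write $Q=Q_{\Op(G)}$. The It\^o isometry gives
\begin{equation}\label{duh}
W_\eps(t)[G]=\E Q(U(t)\psi(0))+\ga_1T\int_0^tQ(U(s)ie_0)\,ds+\ga_0\,\mathcal G_\eps(t,1),
\end{equation}
where, for a bounded function $\vartheta$,
\[
\mathcal G_\eps(t,\vartheta)=\int_0^t\sum_x\vartheta(\eps x)\,\E Q\big(U(t-s)iM_xp(s)\big)\,ds.
\]
By \eqref{en} and (W2), we may pass to a subsequence along which $W_\eps(s)\,ds\to\overline W(s)\,ds$. Here the $\overline W(s)$ are non-negative measures with locally bounded mass.

\begin{lemma}\label{gain}
Let $\vartheta$ be bounded, continuous, and zero near $0$. If $t_\eps\to t$, then
\[
\mathcal G_\eps(t_\eps,\vartheta)\to2\int_0^t\overline W(s)[\vartheta\,\cR\cT_{t-s}G]\,ds.
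\]
\end{lemma}

\begin{proof}
We first show that, for $\varphi\in C_c^\infty((0,\infty)\times\R)$ and any multiplier $b$ with $b/\om$ bounded,
\begin{equation}\label{equi}
\int\sum_x\varphi(s,\eps x)\,\E[(b\psi)_x\psi_x]\,ds\to0.
\end{equation}
Let $Y(s)=\sum_x\varphi(s,\eps x)\E[(b\om^{-1}\psi)_x\psi_x]$. The matrix of $\om$ is symmetric, and $[\om,\varphi(s,\eps x)]=O(\eps)$. So It\^o's formula gives
\[
\eps Y'(s)=-2i\sum_x\varphi(s,\eps x)\E[(b\psi)_x\psi_x]+O\big(\eps+(\E p_0^2)^{1/2}\big).
\]
Integrating in $s$ and using \eqref{en}, we obtain \eqref{equi}.

A direct computation shows that $|\widehat{M_xp}(k)|=|(r_kp)_x|$, where $r_k$ is the multiplier
\[
r_k(k')=8i\,\fs(k)\fs(k')\fs(k+k').
\]
Substituting $p=(\psi-\bar\psi)/(2i)$, we get
\[
|(r_kp)_x|^2=\tfrac14|(r_k\psi)_x|^2+\tfrac14|(r_k\bar\psi)_x|^2-\tfrac12\re\big[(r_k\psi)_x\overline{(r_k\bar\psi)_x}\big].
\]
Since $r_k$ is a trigonometric polynomial with $r_k(0)=0$, a shift of $x$ reduces the last term to \eqref{equi}. Also $\frac14(|r_k(k')|^2+|r_k(-k')|^2)=2R(k,k')$. Therefore, for each $k$,
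\begin{equation}\label{loc}
\int\sum_x\varphi(s,\eps x)\,\E|\widehat{M_xp}(s,k)|^2\,ds\to2\int\overline W(s)\big[\varphi(s,\cdot)R(k,\cdot)\big]\,ds .
\end{equation}

By Proposition \ref{point}(i) and the bound $\sum_x\|M_xp\|^2\le C\|\psi\|^2$,
\[
\mathcal G_\eps(t_\eps,\vartheta)=\int_0^{t_\eps}\sum_x\int_\T\vartheta(\eps x)\,\cT_{t_\eps-s}G(\eps x,k)\,\E|\widehat{M_xp}(s,k)|^2\,dk\,ds+o(1).
\]
Both $|\widehat{M_xp}(k)|^2$ and $R(k,k')$ are trigonometric polynomials in $k$ of degree at most two. So only five Fourier coefficients of $k\mapsto\vartheta(y)\cT_rG(y,k)$ matter. They are continuous in $(r,y)$, and compactly supported in $y$ for bounded $r$. Approximating them by smooth functions and applying \eqref{loc} proves the lemma.
\end{proof}

\begin{lemma}\label{nomass}
If $W_0(Z)=0$, then $\overline W(s)(\{y=0\})=0$ for a.e.\ $s$. Consequently,
\begin{equation}\label{strip}
\lim_{\delta\to0}\limsup_{\eps\to0}\int_0^\tau\sum_{|\eps x|\le\delta}\E\|M_xp(s)\|^2\,ds=0.
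\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\Lambda_j)$ be non-negative, and let $\Theta\in C_c^\infty(\R)$ be real, with $\Theta(0)=0$ and $\Theta'(0)=1$. Put $B=\Op(\delta\,\Theta(y/\delta)\chi(k))$. Then $\|B\|\le C\delta$, and $Be_0=O(\eps)$ for fixed $\delta$, by (W1). It\^o's formula gives
\[
\frac d{ds}\E Q_B(\psi)=\E\big(\tfrac i\eps[\om,B]\psi,\psi\big)-\frac{2\ga_1}\eps\,\E\big[p_0\,(iBe_0,\psi)\big]+O(\delta).
\]
By \eqref{en}, the time integral of the middle term is $O(\sqrt\eps)$. So (W3) yields
\[
\int_0^\tau\overline W(s)[\Theta'(y/\delta)\,v\chi]\,ds=O(\delta).
\]
Let $\delta\to0$. As $v$ has a constant sign on $\Lambda_j$, we see that $\overline W(s)(\{0\}\times\Lambda_j)=0$ for a.e.\ $s$.

It remains to consider the thresholds. By \eqref{mild}, the It\^o isometry and \eqref{thr},
\[
\lim_{\delta\to0}\limsup_{\eps\to0}\sup_{s\le\tau}\tn{\Pi_\delta(\psi(s)-U(s)\psi(0))}=0.
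\]
Hence $\overline W(s)$ agrees with $W^{\rm un}(s)$ on $\{\om\in\cC\}$ for a.e.\ $s$. By Proposition \ref{det}, the latter measure does not charge $y=0$.
\end{proof}

\subsection{The case $W_0(Z)=0$}

Let $t_\eps\to t\notin\cN$. We pass to the limit in the three terms of \eqref{duh}. For the first we use Proposition \ref{det}. For the second we use Proposition \ref{point}(ii) and dominated convergence. For the third we use Lemma \ref{gain} with $\vartheta\uparrow1_{\{y\ne0\}}$, and Lemma \ref{nomass}. The result is
\begin{multline}\label{limit}
\lim_{\eps\to0}W_\eps(t_\eps)[G]=W_0[\cT_tG]+\int_{(0,t]\times\T}\cT_{t-s}G(0,k)\,(F_T+\cI)(ds,dk)\\+2\ga_0\int_0^t\overline W(s)[\cR\cT_{t-s}G]\,ds.
\end{multline}
Take $t_\eps=t$. By dominated convergence, the left side equals $\overline W(t)[G]$ for a.e.\ $t$. So $\overline W$ solves \eqref{kin} for a.e.\ $t$, and $\overline W=W$ a.e. Then \eqref{limit} says that $W_\eps(t_\eps)[G]\to W(t)[G]$, and the limit does not depend on the subsequence. If $\cN=\emptyset$, convergence along all sequences $t_\eps\to t$ implies locally uniform convergence.

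\subsection{General initial data}

Choose $b_n\in C_c^\infty$ with $0\le b_n\le1$ and $b_n\to1_Z$ pointwise. Put $f^2=\Op(b_{n(\eps)})\psi(0)$ and $f^1=\psi(0)-f^2$. If $n(\eps)\to\infty$ slowly enough, then by (W2) and (W4):
\begin{itemize}
\item $f^1$ converges to $(1_{Z^c}W_0,1_{\{s\ne0\}}\mu)$;
\item $f^2$ has Wigner measure $1_ZW_0$, and $\tn{f^2}^2\to W_0(Z)$.
\end{itemize}
Let $\psi^1$ solve \eqref{sde} with datum $f^1$. Then $\psi^2=\psi-\psi^1$ solves \eqref{sde} with $T=0$, so $\tn{\psi^2(t)}\le\tn{f^2}$. By the previous case, $\psi^1(t_\eps)$ has Wigner measure $W(t)$. Any Wigner measure $D$ of $\psi^2(t_\eps)$ has mass at most $W_0(Z)$. It remains to show that the cross term
\[
X_\eps(t_\eps)[G]=\E\big(\Op(G)\psi^1(t_\eps),\psi^2(t_\eps)\big)
\]
tends to zero. Both $\psi^1+\psi^2$ and $\psi^1-\psi^2$ solve \eqref{sde}. We subtract the two identities \eqref{duh} and divide by $4$. The thermal terms cancel.

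Up to $o(1)$, the first term is $\E(V(t_\eps)^*g,f^2)$, where $g=\Op(G)V(t_\eps)f^1$. By Proposition \ref{det}, the Wigner measure of $g$ does not charge $Z\cup\{y=v(k)t\}$. Conjugation reflects $k$, so the measure of $\bar g$ does not charge $Z\cup\{y+v(k)t=0\}$. Thus Proposition \ref{det} applies to $\bar g$ along subsequences. By \eqref{rev}, no Wigner measure of $V(t_\eps)^*g$ charges $Z$, and so
\[
\lim_{n\to\infty}\limsup_{\eps\to0}\tn{\Op(b_n)V(t_\eps)^*g}=0.
\]
On the other hand, $\tn{f^2-\Op(b_n)f^2}^2\to\int_Z(1-b_n)^2\,dW_0$, which tends to $0$ as $n\to\infty$. Hence the first term vanishes in the limit.

In the last term, the sites with $|\eps x|\le\delta$ are negligible, by the Cauchy--Schwarz inequality and \eqref{strip} for $\psi^1$. For the other sites we apply Lemma \ref{gain} to $\psi^1\pm\psi^2$. If $\overline X$ is a time-averaged limit of $X_\eps$, we obtain
\[
\lim_{\eps\to0}X_\eps(t_\eps)[G]=2\ga_0\int_0^t\overline X(s)\big[1_{\{y\ne0\}}\cR\cT_{t-s}G\big]\,ds.
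\]
As before, for $t_\eps=t$ the left side is $\overline X(t)[G]$ for a.e.\ $t$. Gronwall's inequality gives $\overline X=0$, and therefore $X_\eps(t_\eps)[G]\to0$. This proves Theorem \ref{main}.\qed

\section{The interference source. Proof of Theorem \ref{sharp}}\label{s5}

\subsection{Proof of part (i)}

Theorem \ref{main} shows that (c) implies (a), and dominated convergence shows that (a) implies (b). Assume (b). For any subsequential limit $\mu$ we then have $W=W^{\rm kin}$ a.e.\ in time. Subtracting the two equations \eqref{kin}, we get, for a.e.\ $t$ and all $G$,
\[
\int_{(0,t]\times\T}e^{-2\ga_0R(k)(t-s)}\,G\big(v(k)(t-s),k\big)\,\cI(ds,dk)=0.
\]
The measure $\cI$ is carried by $\{v\ne0\}$, where the map $(s,k)\mapsto(v(k)(t-s),k)$ is injective. Hence $\cI=0$.

\subsection{Proof of part (ii)}

If the diagonal entries are mutually singular on $s>0$, the other entries vanish there, and $\cI=0$.

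Conversely, suppose that for some $l\sim l'$, $l\ne l'$, the measure $\lambda=1_{\{s>0\}}(\mu_{ll}\wedge\mu_{l'l'})$ is not zero. Let $\lambda_j$ be its image under $(s,u)\mapsto(-v_j(u)s,k_j(u))$. Then $W'=W_0-\lambda_l-\lambda_{l'}$ is non-negative. Let $m$ be the sum of the masses of $W'$ and $\lambda$, and draw a point from the disjoint union of their domains, with law $(W'\oplus\lambda)/m$. Fix $\theta\in C_c^\infty(\R)$ with $\|\theta\|_{L^2}=1$. If the point is $(y,k)$, put
\[
\psi_x(0)=\sqrt m\,\eps^{1/4}\,\theta\big((\eps x-y)/\sqrt\eps\big)e^{2\pi ikx}.
\]
If the point is $(s,u)$, put
\[
\psi(0)=\sqrt m\,(S_l^*+S_{l'}^*)h,\qquad\cF h(u')=\eps^{-1/4}\theta\big((u'-u)/\sqrt\eps\big)e^{iu's/\eps}.
\]
These data are uniformly bounded. In the first case the Wigner measure is $m\delta_{(y,k)}$, and the matrix measure is diagonal. In the second case $S_l\psi(0)=S_{l'}\psi(0)=\sqrt m\,h$ for small $\eps$, and $h$ has Wigner measure $\delta_{(s,u)}$.

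By dominated convergence, the random data have Wigner measure $W'+\lambda_l+\lambda_{l'}=W_0$. The only non-zero off-diagonal entries of their matrix measure are $\mu_{ll'}=\mu_{l'l}=\lambda$. By \eqref{unit},
\[
\cI[1]=-2\ga_1\int\frac{|\nu|^2}{|v_lv_{l'}|^{1/2}}\,e^{-\ga_0(R_l+R_{l'})s}\,d\lambda<0,
\]
since $\nu$ has no zeros in $I_l$. So (c) fails for these data.

\subsection{Proof of part (iii)}

We have $W_\eps(0)[G]=\iint\widehat G\,\overline{\widehat W_\eps(0)}\,d\eta\,dk$ and $\int|\widehat W_\eps(0,\eta,k)|\,dk\le C$. The range $|\eta|>1/(2\eps)$ is therefore negligible, and
\[
|W_0[G]|\le\iint|\widehat G(\eta,k)|\,\varphi(|\eta|)\,d\eta\,dk.
\]
Let $\theta\geq0$ be a bump function with $\theta(0)=1$. The choice $G=\theta(y/L)\theta(k/\delta)$, with $\delta\to0$, shows that $W_0(\{k=0\})=0$. Next take $G=\theta((y+v(k)t)/\delta)\chi(k)$, with $\chi\geq 0$ supported in $\{\om>0\}$. The bound becomes $C\int|\hat\theta(\eta)|\varphi(|\eta|/\delta)\,d\eta$, which tends to $0$ with $\delta$. Thus $W_0(Z)=0$ and $\cN=\emptyset$.

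Let $l\sim l'$ with $l\ne l'$, let $\chi\in C_c^\infty(I_l)$ be real, and let $\theta\in C_c^\infty(\R)$. Then $\mu_{ll'}[\theta(s)\chi^2(u)]$ is the limit of
\[
\frac1\eps\iint_{\Lambda_l\times\Lambda_{l'}}\hat\theta\Big(\frac{\om(k)-\om(k')}{2\pi\eps}\Big)\chi(\om(k))\chi(\om(k'))\,|v(k)v(k')|^{1/2}\;\E\big[\hat\psi(0,k)\overline{\hat\psi(0,k')}\big]\,dk\,dk'.
\]
On the support of the integrand, $k$ and $k'$ are at a distance at least $\rho>0$. So the expectation is at most $\varphi(\rho/\eps)$ in modulus, and the whole expression is $O(\varphi(\rho/\eps))$. Hence $\mu_{ll'}=0$, and $\cI=0$.\qed

\section{Self-averaging. Proof of Theorem \ref{lln}}\label{s6}

\begin{lemma}\label{disp}
There is $\kappa>0$, depending only on $\om$, such that
\[
\int_0^\tau\|U(r)^*f\|_{\ell_\infty}^2\,dr\le C_\tau\,\eps^{2\kappa}\|f\|^2,\qquad f\in\ell_2.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{rw} and \eqref{rev}, it suffices to prove this for $V(r)$, with $2\kappa\le1$. By analyticity, there is $n\geq2$ such that at each point of $[0,1]$ some derivative $\om^{(j)}$, $2\le j\le n$, is non-zero. Van der Corput's lemma \cite[Ch.~VIII]{Stein} gives $\|e^{-i\om r/\eps}\|_{\ell_1\to\ell_\infty}\le C(\eps/|r|)^{1/n}$. The usual $TT^*$ argument and Young's inequality then yield, for $\Delta>0$,
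\[
\int_0^\Delta\|e^{-i\om r/\eps}g\|_{\ell_\infty}^2\,dr\le C\Delta\,(\eps/\Delta)^{1/n}\|g\|^2.
\]
Let $\|f\|=1$ and $\Delta\le1$. For $r$ in an interval $J=[r_0,r_0+\Delta]$, the Duhamel formula gives
\[
\|V(r)f-e^{-i\om(r-r_0)/\eps}V(r_0)f\|\le C\Delta+\ga_1(\Delta/\eps)^{1/2}\|P\|_{L^2(J)}.
\]
Cover $[0,\tau]$ by consecutive intervals of this kind, and use \eqref{diss}. We get
\[
\int_0^\tau\|V(r)f\|^2_{\ell_\infty}\,dr\le C\big[(\eps/\Delta)^{1/n}+\Delta^2/\eps\big].
\]
The choice $\Delta=\eps^{2/3}$ gives $\kappa=1/(6n)$.
\end{proof}

Let $d(t)$ be the supremum of the expectation in \eqref{conc} over all real-linear symmetric $B$ with $\|B\|\le1$. It is a continuous function of $t$. Fix such a $B$ and $t\le\tau$. By \eqref{mild}, the process
\[
\Phi(s)=U(t-s)\psi(s),\qquad 0\le s\le t,
\]
is a square integrable martingale, with $\Phi(t)=\psi(t)$. It\^o's formula gives
\[
Q_B(\psi(t))=Q_B(U(t)\psi(0))+\ga_1T\int_0^tQ_B(U(s)ie_0)\,ds+\int_0^tQ_{B_s}(\psi(s))\,ds+\mathcal M.
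\]
Here $\mathcal M=2\int_0^t(B\Phi,d\Phi)$, and $Q_{B_s}(f)=\ga_0\sum_xQ_B(U(t-s)iM_x\im f)$, so that $\|B_s\|\le C$. Since $M_xp$ is supported on three sites, the quadratic variation of $\mathcal M$ is at most
\[
C\Big(1+\sup_{s\le t}\|\psi(s)\|^2\Big)\int_0^t\|U(t-s)^*B\Phi(s)\|_{\ell_\infty}^2\,ds.
\]
As $\Phi(s)$ is a conditional expectation of $\psi(t)$, Jensen's inequality and Lemma \ref{disp} give
\[
\E\int_0^t\|U(t-s)^*B\Phi(s)\|_{\ell_\infty}^2\,ds\le\E\int_0^t\|U(r)^*B\psi(t)\|_{\ell_\infty}^2\,dr\le C\eps^{2\kappa}.
\]
By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities and \eqref{en}, we have $\E|\mathcal M|\le C\eps^\kappa$ and $\E[\mathcal M\,|\,\psi(0)]=0$. Hence $d(t)\le C\eps^\kappa+C\int_0^td(s)\,ds$. Gronwall's inequality proves \eqref{conc}.

For the second assertion, it now suffices to show that $\E[Q_{\Op(G)}(\psi(t))\,|\,\psi(0)]\to W(t)[G]$ in probability. Suppose not. Then, along a subsequence, the difference exceeds some $\rho>0$ in modulus with probability at least $\rho$. Fix a countable dense family of test functions for \eqref{conv}, and let $n(\eps)\to\infty$ slowly. With probability greater than $1-\rho$, the norm $\|\psi(0)\|$ is bounded by a fixed constant, and the first $n(\eps)$ quadratic forms in \eqref{conv} are within $1/n(\eps)$ of their limits. Pick a realization $f_\eps$ of $\psi(0)$ that lies in both events. These deterministic data converge to $(W_0,\mu)$, but their Wigner distributions at time $t$ do not converge to $W(t)$. This contradicts Theorem \ref{main}.\qed

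\appendix
\section{Proof of Lemma \ref{nu}}

Since $\re m_\eps>0$, we have $|g_\eps|\le1$. For large $|u|$ we have $|m_\eps(u)|\le C/|u|$, which gives the second bound. Also $m_\eps(-u)=\overline{m_\eps(u)}$, so we may assume that $u\ge0$.

\emph{Away from the positive thresholds.} Use a smooth partition of unity on $\T$. The pieces on which $\pm\om$ stays away from $u$ converge, locally uniformly, to smooth and purely imaginary limits. On the other pieces, $w=\pm\om(k)$ is a smooth change of variables. Near $k=0$ in the acoustic case, we first regroup the two signs as $\pm\,{\rm sgn}(k)\om(k)$, which are smooth with non-zero derivative. Each of these pieces then has the form
\[
\int_\R\frac{\varrho(w)\,dw}{\eps\tilde c(w)+i(w-u)},
\]
where $\varrho\in C_c^\infty$, and $\tilde c$ is Lipschitz and bounded above and below by positive constants. Replacing $\tilde c(w)$ by $\tilde c(u)$ costs $O(\eps|\log\eps|)$. By Plemelj's formula, the integral converges uniformly to $\pi\varrho(u)-i\,{\rm p.v.}\!\int\varrho(w)(w-u)^{-1}dw$.

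Thus $m_\eps$ converges locally uniformly to a smooth function $m$ that does not depend on $c$. On $I_j$ we get $\re m=\frac14\sum_{l\sim j}|v_l|^{-1}$. So $\nu=(1+\ga_1m)^{-1}$ has the properties claimed on $I_j$.

\emph{At a threshold $u_*>0$.} We show that $|m_\eps(u)|\to\infty$ as $(\eps,u)\to(0,u_*)$. Suppose that $u\ge u_*$; the other case is the same, with maxima replaced by minima.

Assume first that some critical point $k_*$ with $\om(k_*)=u_*$ is not a local maximum. On one side of $k_*$ the function $\om$ is then strictly monotone and larger than $u_*$. Let $J$ be the arc on that side where $u\le\om\le u+\eps$. It shrinks to $k_*$, and therefore
\[
\re m_\eps(u)\ge\frac{|J|}{C\eps}\ge\frac1{C\sup_J|\om'|}\to\infty.
\]

Otherwise all the critical points at the level $u_*$ are local maxima. Let $\chi\ge0$ be a smooth cut-off, equal to $1$ near them and supported in $\{\om\le u_*\}$. By the first part of the proof,
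\[
m_\eps(u)=\frac12\int_\T\frac{\chi(k)\,dk}{\eps c(k)+i(\om(k)-u)}+O(1).
\]
The integrand takes values in one closed quadrant. So the modulus of the integral is at least $2^{-1/2}$ times the integral of the modulus. The latter tends to infinity by Fatou's lemma, because $\int\chi\,|\om-u_*|^{-1}dk=\infty$.

Set $\nu=0$ at the positive thresholds and their negatives, and $\nu(\pm\infty)=1$. We have shown that $g_\eps(u_\eps)\to\nu(u)$ whenever $u_\eps\to u$ in $[-\infty,\infty]$. Hence $\nu$ is continuous and the convergence is uniform.\qed

\begin{thebibliography}{99}
\bibitem{BKR} G. Bal, T. Komorowski, L. Ryzhik, Self-averaging of Wigner transforms in random media, \emph{Comm. Math. Phys.} 242 (2003), 81--135.
\bibitem{BOS} G. Basile, S. Olla, H. Spohn, Energy transport in stochastically perturbed lattice dynamics, \emph{Arch. Ration. Mech. Anal.} 195 (2010), 171--203.
\bibitem{GMMP} P. G\'erard, P. A. Markowich, N. J. Mauser, F. Poupaud, Homogenization limits and Wigner transforms, \emph{Comm. Pure Appl. Math.} 50 (1997), 323--379.
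\bibitem{KO} T. Komorowski, S. Olla, Kinetic limit for a chain of harmonic oscillators with a point Langevin thermostat, \emph{J. Funct. Anal.} 279 (2020); arXiv:1910.00342.
\bibitem{KOrev} T. Komorowski, S. Olla, Thermal boundaries in kinetic and hydrodynamic limits, arXiv:2010.04721.
\bibitem{KOP} T. Komorowski, S. Olla, Asymptotic scattering by Poissonian thermostats, arXiv:2101.04360.
\bibitem{KORS} T. Komorowski, S. Olla, L. Ryzhik, H. Spohn, High frequency limit for a chain of harmonic oscillators with a point Langevin thermostat, \emph{Arch. Ration. Mech. Anal.} 237 (2020); arXiv:1806.02089.
\bibitem{KOS} T. Komorowski, S. Olla, M. Simon, The hydrodynamic limit for the energy transport in a stochastically perturbed harmonic chain of oscillators, arXiv:2609.11229.
\bibitem{LP} P. D. Lax, R. S. Phillips, \emph{Scattering Theory}, Academic Press, 1967.
\bibitem{LiP} P.-L. Lions, T. Paul, Sur les mesures de Wigner, \emph{Rev. Mat. Iberoamericana} 9 (1993), 553--618.
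\bibitem{Mielke} A. Mielke, Macroscopic behavior of microscopic oscillations in harmonic lattices via Wigner--Husimi transforms, \emph{Arch. Ration. Mech. Anal.} 181 (2006), 401--448.
\bibitem{Miller} L. Miller, Refraction of high-frequency waves density by sharp interfaces and semiclassical measures at the boundary, \emph{J. Math. Pures Appl.} 79 (2000), 227--269.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
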